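\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\S}{{\mathcal S}}

\begin{document}

\title{Many Triangulated 3-Spheres from Lattice Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  We give a short, elementary proof that the $3$-sphere has
  $2^{\Omega(n^2)}$ combinatorially distinct triangulations on
  $n$~vertices. This bound, due to Nevo, Santos and Wilson, contains
  the bound $2^{\Omega(n^{5/4})}$ of Pfeifle and Ziegler. The proof
  reads disjoint lattice paths as stacked balls in the join of two
  cycles, and replaces each ball by a cone. A variant produces
  $2^{\Omega(n^2)}$ neighborly $3$-spheres.
\end{abstract}

\section{Introduction}

In 2002, Pfeifle and Ziegler~\cite{PZ} showed that the number $s(3,n)$
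of combinatorial types of simplicial $3$-spheres with $n$~vertices
satisfies
\[
    \log s(3,n) \ = \ \Omega(n^{5/4}).
\]
Only $2^{O(n\log n)}$ of these types bound convex $4$-polytopes, by
Goodman and Pollack~\cite{GP}, so almost all of them do not. In higher
dimensions the same conclusion had been reached by Kalai~\cite{Kalai}.
Nevo and Wilson~\cite{NW} and Nevo, Santos and Wilson~\cite{NSW} later
raised the exponent from $5/4$ to~$2$, which is within a logarithmic
factor of the upper bound $\log s(3,n)=O(n^2\log n)$ from~\cite{Kalai}.

The purpose of this paper is to give a simpler proof of the quadratic
bound, and thereby of the theorem of Pfeifle and Ziegler.

\begin{theorem}\label{thm:many}
  Let $n\ge7$ and $m=\lfloor (n-1)/6\rfloor$. Then
  \[
      s(3,n) \ \ge \ \frac{2^{m^2}}{n!}
             \ = \ 2^{\,n^2/36-O(n\log n)}.
  \]
\end{theorem}

The idea is this. The tetrahedra in the join of two cycles form a
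grid. Along a monotone path in the grid each tetrahedron brings in a
new vertex, so the path is a ball, and we may replace it by the cone
over its boundary. This costs one vertex, however long the path is.
There is room for $m$~disjoint paths with $2^m$~choices for each, and
the missing tetrahedra tell which paths were chosen.

The proof is contained in Sections~\ref{sec:ingredients}
and~\ref{sec:many}. In Section~\ref{sec:neighborly}, which is not
needed for Theorem~\ref{thm:many}, we prolong the balls until they
reach every vertex. This answers the $3$-dimensional case of a
question of Novik and Zheng~\cite[Section~4]{NZsurvey}.

\begin{theorem}\label{thm:neighborly}
  The number of combinatorial types of neighborly simplicial
  $3$-spheres with $n$~vertices is $2^{\Omega(n^2)}$.
\end{theorem}

\section{Background}

The proofs in \cite{PZ,NW,NSW} follow a common plan: first build a
sphere with many non-simplicial cells, then triangulate these cells
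independently. Pfeifle and Ziegler obtain $\Theta(n^{5/4})$ octahedra
from Heffter's surfaces, a Heegaard splitting of high genus, and a
bound on the size of canonical systems of curves.

The simplest earlier proof we know is the one
in~\cite[Sections 3 and~4.1]{NSW}. It cuts the join of two paths into
fixed diagonal strips of width four, and shows by a shelling argument
that these are balls. Each ball is refilled with tetrahedra and
bipyramids around a new vertex. One must then check that the missing
faces of the chosen boundary patches are distinct and interior, deduce
that the new cells intersect properly, and triangulate the bipyramids.

From that proof we take the join, its picture as a grid with diagonal
strips, and the coning of balls with disjoint
interiors~\cite[Lemma~3.1]{NSW}. The difference is that we vary the
\emph{balls} and always fill them in the same way. Non-simplicial
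cells never arise, so the compatibility condition, the intersection
argument and the final triangulation all disappear. Moreover, the
balls can be so thin that they are simply stacked. We do not try to
match the constants $2/25$ and $4/25$ that \cite{NSW} obtains in place
of our~$1/36$.

Coning a stacked ball that contains all vertices is a classical way to
make neighborly triangulations, which goes back to
Walkup~\cite{Walkup}; compare Shemer's sewing~\cite{Shemer}. Novik and
Zheng~\cite{NZ}, building on Kalai's squeezed balls, cone a
\emph{single} ball of variable shape in the boundary of a cyclic
polytope. In dimension~$3$ their balls are lattice paths of the kind
used in Section~\ref{sec:neighborly}, but one path offers only
$2^{O(n)}$ choices. The best previous bound for neighborly $3$-spheres
appears to be $2^{\Omega(n\log n)}$; see~\cite{Shemer,Padrol}.

\section{Definitions and notation}

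A \emph{simplicial $3$-sphere} is a simplicial complex homeomorphic
to~$S^3$. Its tetrahedra are its \emph{facets}; each triangle lies in
exactly two of them. We denote faces by their vertex sets, and write
$v*\partial B$ for the cone with apex~$v$ over the boundary of a
ball~$B$.

A \emph{snake} is a sequence of facets $T_0,\dots,T_t$ in which each
$T_k$ with $k\ge1$ consists of a triangle of~$T_{k-1}$ and a vertex
that lies in none of $T_0,\dots,T_{k-1}$. We use the same word for the
subcomplex $T_0\cup\dots\cup T_t$.

\section{The two ingredients}\label{sec:ingredients}

\subsection{Coning a snake}

\begin{proposition}\label{prop:cone}
  A snake $B$ in a simplicial $3$-sphere~$\S$ is a $3$-ball with all
  its vertices and edges on~$\partial B$. Replacing $B$ by
  $v*\partial B$, for a new vertex~$v$, gives a simplicial $3$-sphere.
  It contains all vertices and edges of~$\S$, and exactly those facets
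  of~$\S$ that are not in~$B$.
\end{proposition}

\begin{proof}
The tetrahedron $T_k$ meets $T_0\cup\dots\cup T_{k-1}$ precisely in
the triangle $T_{k-1}\cap T_k$, because its fourth vertex is new. This
triangle lies in no third facet, so it is on the boundary of that
union. Stacking a tetrahedron onto a boundary triangle of a ball gives
a ball, whose boundary has the other three triangles of the
tetrahedron in place of the old one. The first claim follows by
induction.

The interior faces of~$B$ are thus the tetrahedra~$T_k$ and the
triangles $T_{k-1}\cap T_k$, and none of them lies in a facet
outside~$B$. We delete these faces and add only faces that
contain~$v$, so the result is a simplicial complex. It is homeomorphic
to~$\S$, since the identity of~$\partial B$ extends radially to a
homeomorphism from the ball~$B$ to $v*\partial B$.
\end{proof}

\subsection{The join of two cycles}

For $p,q\ge3$, let $J_{p,q}$ be the join of two cycles
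$a_0,\dots,a_{p-1}$ and $b_0,\dots,b_{q-1}$: its facets are the unions
of an edge of the first cycle with an edge of the second. It is a
triangulation of $S^1*S^1=S^3$. To each lattice point $(i,j)$ of the
rectangle $[0,p-2]\times[0,q-2]$ we assign the facet
\[
    T(i,j) \ = \ \{a_i,\,a_{i+1},\,b_j,\,b_{j+1}\}.
\]
Distinct points give distinct facets.

\begin{proposition}\label{prop:path}
  The facets along any lattice path in this rectangle with steps
  $(1,0)$ and $(0,1)$ form a snake.
\end{proposition}

\begin{proof}
The step from $(i,j)$ to $(i+1,j)$ exchanges $a_i$ for~$a_{i+2}$,
while the facets visited so far contain no $a_h$ with $h>i+1$. The
other step is symmetric.
\end{proof}

\section{Many triangulated 3-spheres}\label{sec:many}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Put $p=m+2$ and $q=n-2m-2\ge4m-1$. We construct a sphere $\S_x$ for
each $0/1$-matrix $x=(x_{rk})_{0\le r,k<m}$.

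For $0\le r<m$, let $P_r$ be the lattice path from $(0,3r)$ to
$(m,3r+m)$ that goes from $(k,\,3r+k)$ to $(k+1,\,3r+k+1)$ by way of
\[
    (k+1,\;3r+k) \quad\text{if } x_{rk}=0,
    \qquad\qquad
    (k,\;3r+k+1) \quad\text{if } x_{rk}=1;
\]
see Figure~\ref{fig:paths}. These paths lie in
$[0,m]\times[0,4m-3]$, so by Proposition~\ref{prop:path} they give
$m$~snakes in~$J_{p,q}$. No two of them share a facet, because
$j-i\in\{3r-1,\,3r,\,3r+1\}$ at every point $(i,j)$ of~$P_r$.

We can therefore apply Proposition~\ref{prop:cone} to the snakes one
after another. The result is a simplicial $3$-sphere~$\S_x$ on a fixed
set of $p+q+m=n$ vertices. It determines~$x$: we have $x_{rk}=1$ if
and only if $T(k,\,3r+k+1)$ is not a facet of~$\S_x$. Hence we have
$2^{m^2}$ different spheres on the same $n$~vertices, and each
combinatorial type occurs at most $n!$~times among them.
\end{proof}

\begin{figure}[htbp]
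  \centering
  \begin{tikzpicture}[scale=1.05]
    \foreach \r in {0,1,2} \foreach \k in {0,1,2}
      \fill[black!12] (3*\r+\k,\k) rectangle (3*\r+\k+1,\k+1);
    \draw[black!35] (0,0) grid (9,3);
    \draw[line width=2pt]
      (0,0)--(0,1)--(1,1)--(2,1)--(2,2)--(3,2)--(3,3);
    \draw[line width=2pt]
      (3,0)--(4,0)--(4,1)--(4,2)--(5,2)--(6,2)--(6,3);
    \draw[line width=2pt]
      (6,0)--(6,1)--(7,1)--(7,2)--(8,2)--(9,2)--(9,3);
    \foreach \x in {0,...,9} \foreach \y in {0,...,3}
      \fill (\x,\y) circle (1.8pt);
    \foreach \r in {0,1,2} \node at (3*\r,-0.4) {$P_{\r}$};
    \draw[->] (9.2,0)--(9.7,0) node[right] {$j$};
    \draw[->] (0,3.2)--(0,3.6) node[left] {$i$};
  \end{tikzpicture}
  \caption{The paths for $m=3$ and the matrix with rows $011$, $101$,
    $001$. Each dot is a tetrahedron $T(i,j)$. Each of the $m^2$
    shaded squares may be passed on either side.}
  \label{fig:paths}
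\end{figure}

\section{Many neighborly 3-spheres}\label{sec:neighborly}

A simplicial $3$-sphere is \emph{neighborly} if every pair of its
vertices is an edge. By Proposition~\ref{prop:cone}, coning a snake
that contains all vertices preserves this property. We start from the
boundary~$\S_0$ of the cyclic $4$-polytope with vertices $1,\dots,N$.
By Gale's evenness condition~\cite[Theorem~0.7 and
Corollary~0.8]{Ziegler}, it is neighborly and has among its facets the
sets
\[
    F(i,j) \ = \ \{i,\,i+1,\,j-1,\,j\},
    \qquad 1\le i,\quad i+3\le j\le N.
\]
A lattice path in this range that starts on the line $j=i+3$ and has
steps $(-1,0)$ and $(0,1)$ gives a snake. Indeed, each step exchanges
one vertex for a new one, and on arrival at $(i,j)$ the vertices used
are exactly $i,i+1,\dots,j$.

\begin{proof}[Proof of Theorem~\ref{thm:neighborly}]
Let $n\ge10$, $m=\lfloor(n-4)/6\rfloor$ and $N=n-m\ge5m+4$.

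\smallskip\noindent$\triangleright$ \emph{The paths.}
For $1\le r\le m$, choose such a path~$Q_r$ that stays in the strip
$N+3r-2\le i+j\le N+3r$ and ends with the four points
\[
    (3r,\,N-1),\quad (3r,\,N),\quad (3r-1,\,N),\quad (3r-2,\,N).
\]
Traced backwards from $(3r,N-1)$, which is on the middle line of the
strip, the path has $N-3r-4\ge2m$ steps, with two choices at every
other step. So there are at least $2^m$ choices for each~$Q_r$. The
strips are disjoint, and the snake of~$Q_r$ has the vertices
$3r-2,\dots,N$.

\smallskip\noindent$\triangleright$ \emph{The snakes.}
For $r=1,\dots,m$ we prolong the snake of~$Q_r$ to a snake~$B_r$
through all vertices of~$\S_{r-1}$, and cone it with a new
vertex~$v_r$ to get a neighborly sphere~$\S_r$. The prolongation will
use no facet of~$\S_0$, so the later paths remain available. We
maintain the following property.
\begin{itemize}
\item[$(*)$] The link of the edge $\{v_r,N\}$ in~$\S_r$ is a cycle
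  with vertex set
  \[
     \{1,\dots,3r+1\}\cup\{N-1\}\cup\{v_1,\dots,v_{r-1}\},
  \]
  in which $3r+1$ and $N-1$ are adjacent.
\end{itemize}
For $r=1$ no prolongation is needed. For $r\ge2$, list the link of
$\{v_{r-1},N\}$ in~$\S_{r-1}$ in cyclic order as $z_0=N-1$,
$z_1=3r-2$, $z_2,\dots,z_\ell$. After the last facet
$\{3r-2,\,3r-1,\,N-1,\,N\}$ of~$Q_r$, append the facets
\[
    \{v_{r-1},\,N,\,z_{k-1},\,z_k\}, \qquad k=1,\dots,\ell.
\]
They bring in $v_{r-1},z_2,\dots,z_\ell$ one at a time. By~$(*)$ for
$r-1$, these are exactly the vertices of~$\S_{r-1}$ that were still
missing, so $B_r$ is a snake through all vertices.

To verify $(*)$ for~$r$, note that the facets of~$B_r$ containing~$N$
are those from $F(3r,N)$ onwards. Deleting $N$ from them leaves a
sequence of triangles, each attached to its predecessor along an edge
and bringing in a new vertex. They triangulate a polygon without
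interior vertices, on the vertex set listed in~$(*)$. Its boundary is
the link of~$N$ in~$\partial B_r$, which is the link of $\{v_r,N\}$
in~$\S_r$. The vertex $3r+1$ lies only in the first triangle
$\{3r,\,3r+1,\,N-1\}$, so $\{3r+1,N-1\}$ is a boundary edge.

\smallskip\noindent$\triangleright$ \emph{The count.}
The neighborly sphere~$\S_m$ has $N+m=n$ vertices. The facets
of~$\S_0$ that it lacks are exactly those along $Q_1,\dots,Q_m$, so it
determines the paths. This gives at least
$2^{m^2}/n!=2^{\Omega(n^2)}$ combinatorial types.
\end{proof}

\end{document}
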